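\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref,cleveref}
\usepackage[utf8]{inputenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\crefname{thrm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmas}
\crefname{cor}{Corollary}{Corollaries}
\crefname{prop}{Proposition}{Propositions}
\crefname{defn}{Definition}{Definitions}
\crefname{section}{Section}{Sections}
\crefname{subsection}{Subsection}{Subsections}

\newcommand{\m}{{}^{-1}}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\tp}{\mathtt p}
\newcommand{\tq}{\mathtt q}
\newcommand{\sst}{\subseteq}
\DeclareMathOperator{\dom}{dom}

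\begin{document}

\title[\'Etale relations which do not come from partial actions]{Amenable \'etale equivalence relations which do not come from partial group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Exel asked whether every \'etale groupoid is the transformation groupoid of a partial group action. We show that the answer is negative, even up to Morita equivalence, for minimal, amenable, almost finite equivalence relations on the Cantor set. Given any minimal compactly generated \'etale equivalence relation on the Cantor set, we glue two of its classes in such a way that every continuous cocycle of the resulting relation, with values in any discrete group, is a coboundary. Starting with an odometer, we obtain explicit examples of growth $O(r^{1+\ve})$. Furthermore, we construct examples of growth $\exp(O(r^{1/2+\ve}))$ which do not come from a partial action of any locally compact group, and which admit no measurable orbit embedding with finite Shannon entropy into a free action of a countable group.
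\end{abstract}

\maketitle

\section*{Introduction}

Many $C^*$-algebras can be described as crossed products of commutative algebras by partial group actions. This was done for AF-algebras in \cite{E-AF} and for Cuntz--Krieger algebras in \cite{EL}, and further examples are collected in \cite{E-book}. The geometric object behind such a description is the transformation groupoid of the partial action \cite{A-groupoids}. Since a topological partial action is the restriction of a global action on a possibly non-Hausdorff space \cite{A-env}, groupoids of this form can be studied by means of usual group actions.

R. Exel asked whether every \'etale groupoid arises in this way. Counterexamples were given by A. Buss and J. Kranz \cite{BK}. Their ample examples are the Higson--Lafforgue--Skandalis groupoids of non-amenable groups and their principal variants, which are neither minimal nor amenable, whereas their examples of Deaconu--Renault type have connected unit spaces. They also reduced the question for coarse groupoids to the existence of coarse embeddings into groups. To the best of our knowledge, the literature leaves open the case of minimal amenable groupoids over the Cantor set. This class contains the standard ample models of simple nuclear $C^*$-algebras (see \cite{ET} for its structure).

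The present paper settles this case in the negative. Our examples are equivalence relations, they are almost finite and uniquely ergodic, and their orbits may be taken to have almost linear growth. Moreover, they cannot be turned into transformation groupoids by a Morita equivalence. As sets, they are obtained from the orbit relation of an odometer by gluing two orbits. It is known from the work of T. Giordano, I. Putnam and C. Skau \cite{GPS95,GPS04} that such a gluing does not change the orbit equivalence class. We show that it may nevertheless annihilate the first cohomology with coefficients in all discrete groups, abelian or not.

In \cref{sec:prelim} we fix the terminology and recall why a description by a partial action produces a non-trivial cocycle. The gluing is introduced in \cref{sec:bridges}. Our general result, \cref{general}, is proved in \cref{sec:general}. It says that any two classes of a minimal compactly generated \'etale equivalence relation can be glued so that all continuous cocycles with discrete coefficients become coboundaries. In \cref{sec:odometer} we write down such a gluing for an odometer. It is given by a bounded automaton in the sense of \cite{Sidki}, and we estimate its growth by the contraction argument familiar from self-similar groups \cite{BG,Nek}. This leads to \cref{explicit}.

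The argument of \cref{sec:gluing} depends on the cocycles being locally constant. In \cref{sec:entropy} we remove this restriction at the price of a faster, though still subexponential, growth. Here the obstruction is of a different nature. It was observed in \cite{BGKTW} that a Cayley graph has only exponentially many subgraphs of a given size, and it is well known that this fails for cubic graphs whose edges are not subdivided too much (compare \cite{DN}). We build such graphs into the gluing. \cref{no-lc} then excludes all locally compact groups, and \cref{no-entropy} excludes measurable cocycles of finite entropy. The two facts are brought together in our final result, \cref{final}.

\section{Preliminaries}\label{sec:prelim}

Locally compact spaces, groups and groupoids are assumed to be Hausdorff and second countable. Throughout the paper $X$ is a Cantor set with a fixed compatible metric.

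An {\it \'etale equivalence relation} on $X$ is an equivalence relation $R\sst X\times X$ with a locally compact topology such that $R$ is a topological groupoid under $(x,y)(y,z)=(x,z)$ and both projections $R\to X$ are local homeomorphisms. This topology is in general finer than the one induced from $X\times X$. The classes $[x]$ of $R$ are countable, and $R$ is {\it minimal} if all of them are dense. For $W\sst X$ we write $R|_W=R\cap(W\times W)$.

By an {\it $R$-map} we mean a homeomorphism $\f$ between clopen subsets of $X$ whose graph $\{(\f(x),x)\}$ is compact and open in $R$. The graphs of $R$-maps form a basis of $R$, and $R$-maps are closed under compositions, inverses, restrictions to clopen sets and finite disjoint unions. We say that $R$ is {\it compactly generated} if it is generated, as a groupoid, by the graphs of finitely many $R$-maps. For instance, the orbit relation of a free action of a finitely generated group is compactly generated. For a minimal homeomorphism $T$ this relation will be denoted by $R_T$.

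The relation $R$ is {\it uniquely ergodic} if exactly one Borel probability measure on $X$ is preserved by all $R$-maps. It is {\it almost finite} \cite{Matui} if for every compact $C\sst R$ and $\ve>0$ there is a compact open subequivalence relation on $X$, each class $B$ of which satisfies
\[
|\{y\notin B\mid (y,x)\in C\text{ for some }x\in B\}|<\ve|B|.
\]
By \cite{Renault}, $R$ is {\it amenable} if and only if there are Borel families $(m_n^x)_{x\in X}$ of probability measures $m_n^x$ on $[x]$ with $\|m_n^x-m_n^y\|_1\to0$ for all $(x,y)\in R$.

A {\it cocycle} of $R$ with values in a group $G$ is a map $c:R\to G$ such that $c(x,z)=c(x,y)c(y,z)$. A continuous cocycle is a {\it coboundary} if $c(x,y)=f(x)f(y)\m$ for some continuous $f:X\to G$.

\begin{lem}\label{trivial-on-W}
Let $R$ be minimal and $W\sst X$ non-empty and clopen.
\begin{enumerate}[\rm(i)]
\item There is a map $\kappa:X\to W$, identical on $W$, such that $x\mapsto(x,\kappa(x))$ is a continuous map $X\to R$.
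\item A continuous cocycle which is trivial on $R|_W$ is a coboundary.
\end{enumerate}
\end{lem}
\begin{proof}
By minimality and compactness, $X\setminus W$ is a finite disjoint union of clopen sets, each of which is sent into $W$ by an $R$-map. This gives (i). For (ii) put $f(x)=c(x,\kappa(x))$. Then $c(x,y)=f(x)c(\kappa(x),\kappa(y))f(y)\m=f(x)f(y)\m$.
\end{proof}

A {\it partial action} of a locally compact group $G$ on a locally compact space $Y$ is a continuous map $(g,y)\mapsto g\cdot y$ from an open set $\mathcal D\sst G\times Y$ to $Y$ such that
\begin{enumerate}[\rm(i)]
\item $1\cdot y$ is defined and equals $y$ for all $y$;
\item if $g\cdot y$ is defined, then so is $g\m\cdot(g\cdot y)$;
\item if $g\cdot(h\cdot y)$ is defined, then so is $(gh)\cdot y$, and the two are equal.
\end{enumerate}
Its {\it transformation groupoid} is $\mathcal D$ with the product $(g,h\cdot y)(h,y)=(gh,y)$. Global actions are the case $\mathcal D=G\times Y$.

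We use {\it Morita equivalence} in the sense of \cite{MRW}. Thus $\mathcal D$ is Morita equivalent to $R$ if there is a locally compact space $Z$ with commuting free and proper actions of $\mathcal D$ on the left and $R$ on the right, whose moment maps $r_Z:Z\to Y$ and $s_Z:Z\to X$ are continuous, open and induce bijections $Z/R\to Y$ and $\mathcal D\backslash Z\to X$. Isomorphic groupoids are Morita equivalent.

\begin{defn}
A cocycle $c$ of $R$ with values in a topological group $G$ is {\it uniformly discrete} if there are a neighborhood $K$ of $1$ and $M\ge1$ such that for each $x\in X$ at most $M$ points $y\in[x]$ satisfy $c(x,y)\in K$.
\end{defn}

The next fact is well known for isomorphisms and discrete groups. We give a proof in the generality we need.

\begin{lem}\label{morita}
If $R$ is Morita equivalent to the transformation groupoid of a partial action of a locally compact group $G$, then there is a uniformly discrete continuous cocycle $R\to G$. If $R$ is minimal, such a cocycle is not a coboundary.
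\end{lem}
\begin{proof}
An open continuous surjection from a completely metrizable space onto a Cantor set has a continuous section, by the zero-dimensional selection theorem of E. Michael \cite{Michael}. Let $\xi:X\to Z$ be a section of $s_Z$. For $\gamma=(x,y)\in R$ there is a unique $h(\gamma)\in\mathcal D$ with
\[
\xi(x)\gamma=h(\gamma)\xi(y).
\]
The map $h$ is multiplicative since the actions commute, and it is continuous since the action of $\mathcal D$ is free and proper. Hence its $G$-coordinate $c$ is a continuous cocycle.

Choose a compact neighborhood $K$ of $1$ such that $K\times r_Z(\xi(X))\sst\mathcal D$. If $c(\gamma)\in K$, then $\xi(x)\gamma$ belongs to the compact set
\[
\{(g,r_Z(z))z\mid g\in K,\ z\in\xi(X)\}.
\]
As $R$ acts properly, it follows that $c\m(K)$ is compact. So it is covered by the graphs of finitely many $R$-maps, and $c$ is uniformly discrete.

Finally, if $c(x,y)=f(x)f(y)\m$ with $f$ continuous, then $c(x,y)$ lies in a given neighborhood of $1$ for all $y\in[x]$ close to $x$. When $R$ is minimal, there are infinitely many such $y$.
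\end{proof}

\section{Gluing two classes}\label{sec:gluing}

\subsection{Bridges}\label{sec:bridges}

Let $S$ be a minimal \'etale equivalence relation on $X$, and let $x_0,x_1$ lie in distinct classes of $S$.

\begin{defn}
A {\it bridge} from $x_0$ to $x_1$ is a homeomorphism $\s:U\to V$ between disjoint clopen sets such that $\s(x_0)=x_1$ and each point of $U\setminus\{x_0\}$ has a clopen neighborhood on which $\s$ is an $S$-map. We denote by $S_\s$ the groupoid of germs of all compositions of $\s$, $\s\m$ and $S$-maps, with its usual topology.
\end{defn}

\begin{prop}\label{bridge}
The groupoid $S_\s$ is a minimal \'etale equivalence relation. Its classes are those of $S$, except that $[x_0]$ and $[x_1]$ are united. It contains $S$ as an open dense subgroupoid and has the same invariant probability measures. If $S$ is compactly generated or amenable, then so is $S_\s$.
\end{prop}
\begin{proof}
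The germ of an $S$-map $\f$ at $x$ is determined by the pair $(\f(x),x)$, so $S$ is an open subgroupoid of $S_\s$. Let $\beta$ be the germ of $\s$ at $x_0$. All other germs of $\s$ belong to $S$, so each element of $S_\s$ has the form
\[
\gamma_k\beta^{\pm1}\gamma_{k-1}\cdots\gamma_1\beta^{\pm1}\gamma_0,\qquad\gamma_i\in S.
\]
For $0<i<k$ both ends of $\gamma_i$ lie in $\{x_0,x_1\}$. Since $[x_0]\ne[x_1]$, such a $\gamma_i$ is a unit, and its two neighbors cancel. Thus we may assume $k\le1$. If $k=1$, the ends of the element lie in different classes of $S$.

Consequently, $S_\s$ has trivial isotropy, and its classes are as stated. It is Hausdorff, because it maps injectively and continuously into $X\times X$. The set $S_\s\setminus S$ is countable, whereas non-empty open subsets of $S_\s$ are uncountable, so $S$ is dense.

An $S$-invariant probability measure has no atoms, as the classes are infinite. It is therefore preserved by $\s$. The statement on compact generation is clear. If $(m_n^x)$ witnesses the amenability of $S$, then replacing $m_n^x$ by the point mass at $x_0$ for all $x\in[x_0]\cup[x_1]$ we obtain a witness for $S_\s$.
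\end{proof}

\subsection{A bridge which annihilates the first cohomology}\label{sec:general}

In this subsection $S$ is minimal and is generated by the graphs of a finite family $\Sigma$ of $S$-maps. Let $\cP$ be a finite clopen partition of $X$. We call a cocycle $c$ of $S$, with values in an arbitrary group, {\it $\cP$-local} if for all $\theta\in\Sigma$ and $P\in\cP$ the function $x\mapsto c(\theta(x),x)$ is constant on $P\cap\dom\theta$.

\begin{lem}\label{test}
Let $\cP$ be a finite clopen partition of $X$.
\begin{enumerate}[\rm(i)]
\item Each element of $S$ has a neighborhood on which all $\cP$-local cocycles are constant.
\item For every non-empty clopen $W\sst X$ there are non-empty open sets $O_1,\dots,O_m\sst S|_W$ with the following property: a $\cP$-local cocycle which takes the value $1$ somewhere on each $O_i$ is trivial on $S|_W$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Given $(y,x)\in S$, write $y=\theta_k^{\pm1}\cdots\theta_1^{\pm1}(x)$ with $\theta_i\in\Sigma$. Restrict this composition to a clopen neighborhood of $x$ which, together with each of its $k$ successive images, is contained in an element of $\cP$. The graph of the restriction is the required neighborhood.

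(ii) With $\kappa$ as in \cref{trivial-on-W}, the set
\[
C=\{(\kappa(\theta(x)),\kappa(x))\mid\theta\in\Sigma,\ x\in\dom\theta\}
\]
is compact. It generates $S|_W$, as one sees by applying $\kappa$ to a chain of $\Sigma$-steps joining two points of $W$. It remains to cover $C$ by finitely many neighborhoods from (i), taken inside $S|_W$.
\end{proof}

\begin{lem}\label{prescribe}
Let $\f:U\to V$ be an $S$-map. Let $y_1,\dots,y_m\in U$ be distinct, let $z_1,\dots,z_m\in V$ be distinct, and suppose that $z_i\in[y_i]$ for all $i$. Then there is an $S$-map $\psi:U\to V$ with $\psi(y_i)=z_i$ for all $i$.
\end{lem}
\begin{proof}
Suppose that $\f(y_j)=z_j$ for $j<i$ and $\f(y_i)\ne z_i$. The points $\f(y_i)$ and $z_i$ are equivalent and differ from $z_1,\dots,z_{i-1}$. Hence there is an $S$-map $V\to V$ which exchanges small disjoint neighborhoods of these two points, sends $\f(y_i)$ to $z_i$, and is the identity elsewhere, in particular at $z_1,\dots,z_{i-1}$. Compose $\f$ with it and continue by induction.
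\end{proof}

\begin{thrm}\label{general}
Let $S$ be a minimal compactly generated \'etale equivalence relation on $X$, and let $x_0,x_1$ lie in distinct classes. There is a bridge $\s$ from $x_0$ to $x_1$ such that every continuous cocycle of $S_\s$ with values in a discrete group is a coboundary. In particular, $S_\s$ is not Morita equivalent to the transformation groupoid of a partial action of a countable group.
\end{thrm}
\begin{proof}
Fix finite clopen partitions $\cP_n$, $n\ge1$, with mesh tending to $0$. We shall construct decreasing clopen sets $U_n\ni x_0$ and $V_n\ni x_1$ and $S$-maps $\psi_n:U_n\to V_n$.

To start, choose $x_0'\in[x_0]\setminus\{x_0\}$ and $x_1'\in[x_1]\setminus\{x_1\}$. There is an $S$-map sending $x_0$ to $x_0'$ and $x_1'$ to $x_1$, whose domain $U_1$ and range $V_1$ are disjoint.

Suppose that $U_n,V_n$ are given and that there exists an $S$-map $U_n\to V_n$. By \cref{test}(i) it has a restriction $\theta$ to a non-empty clopen set $W_n\sst U_n$ such that all $\cP_n$-local cocycles are constant on the graph of $\theta$. Take $O_1,\dots,O_m$ from \cref{test}(ii) for $\cP_n$ and $W_n$, and let $O_0$ be the diagonal of $W_n$. Since the projections of the $O_i$ to $X$ are uncountable, we can choose
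\[
(u_i,y_i)\in O_i,\qquad 0\le i\le m,
\]
so that the classes of $x_0,x_1,y_0,\dots,y_m$ are pairwise distinct. By minimality there are also a point $a\in[x_0]\cap V_n$ at distance less than $1/n$ from $x_1$ and a point $a'\in[x_1]\cap U_n$ at distance less than $1/n$ from $x_0$. \cref{prescribe} gives an $S$-map $\psi_n:U_n\to V_n$ with
\begin{equation}\label{psi}
\psi_n(x_0)=a,\qquad\psi_n(a')=x_1,\qquad\psi_n(y_i)=\theta(u_i),\quad0\le i\le m.
\end{equation}
Let $U_{n+1}\sst U_n$ be a clopen neighborhood of $\{x_0,a'\}$ containing none of the $y_i$, and put $V_{n+1}=\psi_n(U_{n+1})$. We take $U_{n+1}$ so small that $U_{n+1}$ and $V_{n+1}$ lie in the open balls of radius $1/n$ about $x_0$ and $x_1$, respectively. This completes the inductive step.

Define $\s:U_1\to V_1$ by $\s(x_0)=x_1$ and $\s=\psi_n$ on $U_n\setminus U_{n+1}$. It maps $U_n\setminus U_{n+1}$ bijectively onto $V_n\setminus V_{n+1}$, and the sets $U_n$ and $V_n$ shrink to $x_0$ and $x_1$. Thus $\s$ is a bridge.

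Now let $c$ be a continuous cocycle of $S_\s$ with values in a discrete group. For $n$ large enough, its restriction to $S$ is $\cP_n$-local, and $c(\s(x),x)$ takes a constant value $h$ on $U_n$. Consider the data of the $n$-th step, and let $g$ be the value of $c$ on the graph of $\theta$. By \eqref{psi},
\[
h=c(\s(y_i),y_i)=c(\theta(u_i),u_i)\,c(u_i,y_i)=g\,c(u_i,y_i),\qquad0\le i\le m.
\]
Since $u_0=y_0$, we get $h=g$, and then $c(u_i,y_i)=1$ for all $i$. By \cref{test}(ii), $c$ is trivial on $S|_{W_n}$, and by density it is trivial on $S_\s|_{W_n}$. The theorem follows from \cref{trivial-on-W,morita}.
\end{proof}

\begin{cor}
The orbit relation of any minimal homeomorphism $T$ of the Cantor set is orbit equivalent to a minimal, amenable, compactly generated \'etale equivalence relation which is not Morita equivalent to the transformation groupoid of a partial action of a countable group.
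\end{cor}
\begin{proof}
Apply \cref{general,bridge} to $S=R_T$. The relation $R_T$ is orbit equivalent to a minimal AF relation \cite{GPS95}, and uniting two classes of a minimal AF relation does not change its orbit equivalence class \cite[Section 4]{GPS04}.
\end{proof}

\subsection{An explicit bridge for the odometer}\label{sec:odometer}

Fix $d\ge1$, and put $b=3d+1$ and $X=\{0,\dots,b-1\}^{\mathbb N}$. We regard sequences as $b$-adic integers, the first digit being the lowest one. Let $T(x)=x+1$ be the odometer and $\mu$ the uniform product measure, which is the only $T$-invariant probability measure. For a finite word $v$ we denote by $vX$ the set of sequences beginning with $v$. An {\it $n$-block} is a set of the form $\{vw\mid v\text{ has length }n\}$, where $w\in X$. It consists of $b^n$ consecutive points of a $T$-orbit.

Write $\tp$ and $\tq$ for the digits $d$ and $2d$; their powers will denote repetitions. For a digit $a\ne\tp$ put $\bar a=a-1$ if $d<a\le2d$, and $\bar a=a$ otherwise. This is a bijection onto the set of digits different from $\tq$. Define $\s_0:\tp X\to\tq X$ by
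\begin{equation}\label{sigma0}
\s_0(\tp^naw)=\tq^n\bar aw\quad(n\ge1,\ a\ne\tp),\qquad\s_0(\tp^\infty)=\tq^\infty.
\end{equation}
The $T$-orbit of $\tp^\infty$ consists of the sequences which are eventually $\tp$, so it does not contain $\tq^\infty$. On $\tp^naX$ the map $\s_0$ is the power of $T$ with exponent
\begin{equation}\label{exponent}
m_n+(\bar a-a)b^n,\qquad\text{where }m_n=d(1+b+\dots+b^{n-1}).
\end{equation}
Hence $\s_0$ is a bridge for $R_T$. For any bridge $\s:\tp X\to\tq X$ from $\tp^\infty$ to $\tq^\infty$ we abbreviate $(R_T)_\s$ to $R_\s$.

\begin{lem}\label{odometer-trivial}
Suppose that $\s=\s_0$ on $\tp^kX\setminus\tp^{k+1}X$ for infinitely many $k$. Then every continuous cocycle $c$ of $R_\s$ with values in a discrete group is a coboundary.
\end{lem}
\begin{proof}
Take such a $k$, so large that $c(Tx,x)$ depends only on the first $k$ digits of $x$ and $c(\s(x),x)$ is constant on $W=\tp^kX$. For $m\in\bbZ$ the element $u(m)=c(T^mx,x)$ is then independent of $x\in W$. Since $T^{b^k}$ preserves $W$, we have $u(m+b^k)=u(m)u(b^k)$.

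Evaluating $c(\s(x),x)$ on $\tp^kaX$ for $a=0$ and for $a=d+1$, we obtain from \eqref{exponent} that $u(m_k)=u(m_k-b^k)$. Thus $u(b^k)=1$. As $R_T|_W$ is generated by $T^{b^k}$, the cocycle is trivial on $R_T|_W$, and so on $R_\s|_W$ by density. It remains to use \cref{trivial-on-W}.
\end{proof}

Let $\Gamma_\s$ be the graph with vertex set $X$, having an edge between $x$ and $Tx$ for each $x\in X$, and an edge between $x$ and $\s(x)$, called the {\it $\s$-edge at $x$}, for each $x\in\tp X$. Multiple edges are allowed. The degrees are at most $3$, and the components are the classes of $R_\s$. The {\it growth} of $R_\s$ is the function $v_\s(r)$ giving the maximal number of vertices in a ball of radius $r$ in $\Gamma_\s$. For $\s=\s_0$ we write $\Gamma_0$ and $v_0$.

Call the $T$-edges inside $1$-blocks {\it inner}, and all other edges of $\Gamma_0$ {\it outer}.

\begin{lem}\label{contraction}
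A simple path in $\Gamma_0$ with $j$ outer edges has length at least $(d+1)j-d$. Deleting the first digit of its vertices gives a walk in $\Gamma_0$ of length at most $j$. The walk uses the $\s_0$-edge at $w$ only if the path uses the $\s_0$-edge at $\tp w$.
\end{lem}
\begin{proof}
A $1$-block is a path of $3d$ inner edges. Outer edges are attached to it at the vertices with first digits $0,d,2d,3d$, exactly one at each. So two successive outer edges of a simple path are separated by at least $d$ inner ones.

When the first digit is deleted, an inner edge collapses, and an outer $T$-edge becomes a $T$-edge. By \eqref{sigma0} we have $\s_0(\tp w)=\tq w'$, where $w'=\s_0(w)$ if $w\in\tp X$, and $w'\in\{w,T\m w\}$ otherwise. This gives the remaining assertions.
\end{proof}

\begin{thrm}\label{explicit}
The relation $R_{\s_0}$ is minimal, compactly generated, amenable, uniquely ergodic and almost finite, and its growth satisfies
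\begin{equation}\label{v0}
v_0(r)\le4b\,r^{\alpha}\quad(r\ge1),\qquad\alpha=\frac{\log(3d+1)}{\log(d+1)}.
\end{equation}
All its continuous cocycles with values in discrete groups are coboundaries, and it is not Morita equivalent to the transformation groupoid of a partial action of a countable group.
\end{thrm}
\begin{proof}
The first four properties follow from \cref{bridge}, and the last sentence from \cref{odometer-trivial,morita}.

The $n$-blocks are the classes of a compact open subrelation of $R_T$. If $x\in\tp X\setminus\tp^nX$, then $\s_0$ changes only digits among the first $n$. Hence at most four edges leave an $n$-block: two $T$-edges, and the $\s_0$-edges incident to its unique points in $\tp^nX$ and $\tq^nX$. The pairs at distance at most $t$ in $\Gamma_0$ form an open subset of $R_{\s_0}$, so a given compact subset consists of such pairs for some $t$. At most $4\cdot3^t$ points outside an $n$-block are within distance $t$ of it. Letting $n\to\infty$, we obtain almost finiteness.

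By \cref{contraction}, deleting the first digit maps a ball of radius $(d+1)r$ into a ball of radius $r$, for an integer $r\ge1$. This map is $b$-to-one, so $v_0((d+1)r)\le b\,v_0(r)$. Since $v_0(1)\le4$, we get $v_0((d+1)^k)\le4b^k$, which implies \eqref{v0}.
\end{proof}

\begin{rem}
For $d=1$ the growth is at most quadratic, and $\alpha\to1$ as $d\to\infty$.
\end{rem}

\section{Locally compact groups and measurable cocycles}\label{sec:entropy}

\subsection{A bridge with many permutations}

We keep the notation of \cref{sec:odometer}. Given $\ve>0$, choose $d\ge2$ and $\beta>\alpha$ such that
\begin{equation}\label{beta}
\frac{\beta}{1+\beta}<\frac12+\ve.
\end{equation}
For integers $1\le k_1<k_2<\cdots$ put $N_0=1$ and
\[
L_j=b^{k_j+1},\quad\ell_j=jL_j+1,\quad n_j=b^{\ell_j},\quad N_j=L_jn_j,\quad\rho_j=\frac{(d+1)^{k_j-1}}{N_{j-1}}.
\]
Since $L_j=b^2(N_{j-1}\rho_j)^\alpha$ and $\beta>\alpha$, the $k_j$ can be chosen recursively so large that
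\begin{equation}\label{kj}
N_{j-1}\le\rho_j\qquad\text{and}\qquad jL_j\le\rho_j^\beta.
\end{equation}
In particular, $\rho_j$ increases to infinity and $k_{j+1}\ge k_j+1+\ell_j$.

There are $n_j$ words of length $\ell_j$, and
\[
n_j!\ge(n_j/b)^{n_j}=b^{jN_j}.
\]
So we can assign distinct permutations of these words to the $b^{jN_j}$ words of length $jN_j$. For $w\in X$ let $\pi_{j,w}$ be the permutation assigned to the prefix of $w$ of length $jN_j$.

\begin{defn}\label{sigma}
Define $\s:\tp X\to\tq X$ by
\[
\s(\tp^{k_j}0\,u\,w)=\tq^{k_j}0\,\pi_{j,w}(u)\,w,
\]
where $j\ge1$, $u$ is a word of length $\ell_j$ and $w\in X$, and by $\s=\s_0$ outside the sets $\tp^{k_j}0X$.
\end{defn}

Each set $\tp^naX$ with $a\ne\tp$ has the same image under $\s$ as under $\s_0$, and on this set $\s$ is injective and is locally a power of $T$. Thus $\s$ is a bridge. We first estimate the growth of $R_\s$. Put $P_k=\tp^kX\cup\tq^kX$.

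\begin{lem}\label{separation}
A walk in $\Gamma_0$ which joins two distinct points of $P_k$ and uses no $\s_0$-edge at a point of $\tp^kX$ has length at least $(d+1)^{k-1}+1$.
\end{lem}
\begin{proof}
For $k=1$ the walk uses only $T$-edges, so its length is at least $d\ge2$. Let $k>1$. We may assume that the walk is a simple path. Deleting the first digit is an injective map $P_k\to P_{k-1}$. By \cref{contraction} and induction, the path has $j\ge(d+1)^{k-2}+1$ outer edges, and its length is at least $(d+1)j-d\ge(d+1)^{k-1}+1$.
\end{proof}

\begin{prop}\label{growth}
We have $\log v_\s(r)=O(r^{1/2+\ve})$.
\end{prop}
\begin{proof}
Let $\Gamma^j$ be obtained from $\Gamma_\s$ by removing the $\s$-edges at the points of $\tp^{k_j}X$. The removed edges form a perfect matching of $P_{k_j}$. An edge of $\Gamma^j$ which was modified in \cref{sigma} lies in a block of size $N_i$ with $i<j$, and can be replaced by fewer than $N_{j-1}$ $T$-edges. Using \cref{separation} for the second assertion, we obtain:
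\begin{enumerate}[\rm(a)]
\item a ball of radius $r$ in $\Gamma^j$ has at most $v_0(N_{j-1}r)$ vertices;
\item distinct points of $P_{k_j}$ are at distance greater than $\rho_j$ in $\Gamma^j$.
\end{enumerate}
Let $r$ be large, and choose $j$ with $\rho_j\le2r<\rho_{j+1}$. We bound $v_\s(r)$ in two ways.

By (b), a ball of radius $r$ in $\Gamma^{j+1}$ contains at most one point of $P_{k_{j+1}}$. So the ball of radius $r$ about $x$ in $\Gamma_\s$ is covered by at most two such balls: one about $x$, and one about the other end of the only removed edge which can be reached. Hence $v_\s(r)\le2v_0(N_jr)$. Since $\log N_j\le3jL_j\log b$, we deduce from \eqref{v0} and \eqref{kj} that
\begin{equation}\label{first}
\log v_\s(r)=O(\rho_j^\beta\log r).
\end{equation}

On the other hand, by (b) a simple path of length at most $r$ in $\Gamma_\s$ consists of at most $2+r/\rho_j\le5r/\rho_j$ segments in $\Gamma^j$, joined by removed edges. The end of a segment determines the beginning of the next one. Given the beginning of a segment, there are at most $v_0(N_{j-1}r)\le v_0(2r^2)$ choices for its end. Hence $v_\s(r)\le(2v_0(2r^2))^{5r/\rho_j}$, that is,
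\begin{equation}\label{second}
\log v_\s(r)=O\bigl((r/\rho_j)\log r\bigr).
\end{equation}
The constants in \eqref{first} and \eqref{second} do not depend on $j$, and $\min(\rho_j^\beta,r/\rho_j)\le r^{\beta/(1+\beta)}$. The result follows by \eqref{beta}.
\end{proof}

\subsection{Recovering a permutation from a cocycle}

In this subsection we drop the index $j$ from $k_j,\ell_j,L_j,n_j,N_j$ and $\pi_{j,w}$. For $w\in X$ consider the block
\[
B(w)=\{vw\mid v\text{ has length }k+1+\ell\}=\{T^ix_w\mid0\le i<N\},
\]
where $x_w=0^{k+1+\ell}w$. We refer to $i$ as the {\it position} of $T^ix_w$. The block is divided into $n$ {\it segments}
\[
B(u,w)=\{vuw\mid v\text{ has length }k+1\}
\]
of $L$ consecutive points, indexed by the words $u$ of length $\ell$. The point $y_u=\tp^k0uw$ lies in $B(u,w)$. Its image $\s(y_u)$ lies in $B(\pi_w(u),w)$, at a place within this segment which depends neither on $u$ nor on $w$. Thus the positions of the points $\s(y_u)$ determine $\pi_w$.

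\begin{prop}\label{no-lc}
There is no uniformly discrete continuous cocycle of $R_\s$ with values in a locally compact group.
\end{prop}
\begin{proof}
Suppose that $c:R_\s\to G$ is continuous and uniformly discrete, with constants $K$ and $M$. Choose a symmetric, open, relatively compact neighborhood $O$ of $1$ with $O^4\sst K$. Let $\Lambda\ni1$ be a maximal subset of $G$ such that the sets $\lambda O$, $\lambda\in\Lambda$, are pairwise disjoint. Then $G=\Lambda O^2$.

The values of $c$ on pairs of adjacent vertices of $\Gamma_\s$ lie in a compact set $Q$. Comparing the left Haar measures of $O$ and $O^2QO^3$, we find $\Delta\ge1$ such that
\begin{equation}\label{Delta}
|\Lambda\cap\lambda O^2QO^2|\le\Delta\quad\text{for all }\lambda\in\Lambda.
\end{equation}

For $y\in B(w)$ choose $\lambda(y)\in\Lambda$ with $c(x_w,y)\in\lambda(y)O^2$, taking $\lambda(x_w)=1$. If $\lambda(y)=\lambda(y')$, then $c(y,y')\in O^4$, so each value of $\lambda$ is taken at most $M$ times. If $y$ and $y'$ are adjacent, then $\lambda(y')\in\lambda(y)O^2QO^2$.

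By \eqref{Delta}, as $w$ varies there are at most $\Delta^N$ different sequences $(\lambda(T^ix_w))_{0\le i<N}$. Once this sequence is known, there are at most $\Delta M$ possible positions for each of the $n$ points $\s(y_u)$. Since $\pi_w$ takes $b^{jN}$ values, we obtain
\[
b^{jN}\le\Delta^N(\Delta M)^n\le(\Delta^2M)^N,
\]
which is false for large $j$.
\end{proof}

The {\it Shannon entropy} of a Borel function $t$ from $X$ to a countable set is
\[
H(t)=\int_XI_t(t(x))\,d\mu(x),\qquad\text{where }I_t(g)=-\log\mu(t\m(g)).
\]
Let $c$ be a Borel cocycle of $R_\s$ with values in a countable group; it need only be defined over an invariant conull set. Put
\[
t(x)=c(x,Tx),\qquad s(x)=c(x,\s(x)),
\]
with $s(x)=1$ for $x\notin\tp X$. We say that $c$ has {\it finite entropy} if $H(t)+H(s)<\infty$. This is the condition used by D. Kerr and H. Li \cite{KL} to define Shannon orbit equivalence.

\begin{prop}\label{no-entropy}
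If $c$ has finite entropy, then for almost every $x$ the set $\{y\in[x]\mid c(x,y)=1\}$ is infinite.
\end{prop}
\begin{proof}
Assume the contrary. Then for some $M\ge1$ the Borel set $Y$ of those $x$ for which the above set has at most $M$ elements has positive measure. Put $H=H(t)+H(s)$, and call $w\in X$ {\it good} if $c$ is defined on $B(w)$ and
\begin{enumerate}[\rm(a)]
\item $\sum_{y\in B(w)}\bigl(I_t(t(y))+I_s(s(y))\bigr)\le4NH$;
\item at least half of the segments of $B(w)$ meet $Y$.
\end{enumerate}

The sum in (a) has mean $NH$, so (a) holds with probability at least $3/4$. Let $Y_m$ be the union of the $m$-blocks meeting $Y$. These sets increase, and their union is invariant under changes of finitely many digits. By Kolmogorov's zero-one law, $\mu(Y_m)\to1$. The mean proportion of segments of $B(w)$ which miss $Y$ is $1-\mu(Y_{k+1})$, so for large $j$ condition (b) also holds with probability at least $3/4$. Since $\pi_w$ is uniformly distributed over $b^{jN}$ values, good points $w$ give at least $\frac12b^{jN}$ different permutations.

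To a good $w$ we attach a {\it code}, which consists of three sequences of length $N$:
\begin{enumerate}[\rm(1)]
\item the values of $t$ along $B(w)$;
\item the values of $s$ along $B(w)$;
\item the values of $t$ along the segments $B(\pi_w(u),w)$, where $u$ runs over the words of length $\ell$ in a fixed order.
\end{enumerate}
The third sequence is a rearrangement of the first. So by (a) each code has probability at least $e^{-8NH}$ with respect to the product of $2N$ copies of the distribution of $t$ and $N$ copies of that of $s$. Hence there are at most $e^{8NH}$ codes.

Put $f(y)=c(x_w,y)$ for $y\in B(w)$. Then $f(x_w)=1$, and within the block we have $f(Ty)=f(y)t(y)$ and $f(\s(y_u))=f(y_u)s(y_u)$. Thus (1) determines $f$ as a function of the position. Together with (2) it determines $f(\s(y_u))$ for every $u$, and then (3) determines the whole list of values of $f$ along $B(\pi_w(u),w)$.

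Let $Z_u$ be the set of words $u'$ such that $f$ has exactly this list of values along $B(u',w)$. It depends only on the code, and it contains $\pi_w(u)$. Suppose that $B(\pi_w(u),w)$ contains a point $y\in Y$. For each $u'\in Z_u$, the point $y'$ occupying the same place in $B(u',w)$ satisfies $c(y,y')=f(y)\m f(y')=1$. Therefore $|Z_u|\le M$.

By (b), this happens for at least half of the words $u$. So one code corresponds to at most $M^nn^{n/2}$ permutations. As $n^n=b^{jN}b^n$, we conclude that
\[
\tfrac12b^{jN}\le e^{8NH}M^nb^{jN/2}b^{n/2}.
\]
Taking $N$-th roots gives $b^{j/2}\le2e^{8H}M\sqrt b$, which is false for large $j$.
\end{proof}

\begin{thrm}\label{final}
For every $\ve>0$ there is a minimal, compactly generated, amenable, uniquely ergodic and almost finite \'etale equivalence relation $R$ on the Cantor set, of growth $\exp(O(r^{1/2+\ve}))$, such that
\begin{enumerate}[\rm(i)]
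\item every continuous cocycle of $R$ with values in a discrete group is a coboundary;
\item $R$ is not Morita equivalent to the transformation groupoid of a partial action of any locally compact group;
\item if a Borel map sends almost every class of $R$, in a finite-to-one way, into an orbit of a free Borel action of a countable group, then the associated cocycle does not have finite entropy.
\end{enumerate}
\end{thrm}
\begin{proof}
Take $R=R_\s$ with $\s$ from \cref{sigma}. The first four properties follow from \cref{bridge}, and the growth estimate is \cref{growth}. Since $k_j\ge k_i+1+\ell_i$ for $i<j$, outside $\tp^{k_j}X$ the map $\s$ changes only digits among the first $k_j$. So at most four edges of $\Gamma_\s$ leave a $k_j$-block, and almost finiteness follows as in the proof of \cref{explicit}.

There are infinitely many $k$ different from all $k_j$, so (i) follows from \cref{odometer-trivial}. Item (ii) is a consequence of \cref{morita,no-lc}. For a map $\Phi$ as in (iii), the associated cocycle is defined by $\Phi(x)=c(x,y)\cdot\Phi(y)$. We have $c(x,y)=1$ if and only if $\Phi(x)=\Phi(y)$, and \cref{no-entropy} applies.
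\end{proof}

\end{document}
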